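# On the Herzog–Schönheim Conjecture for Cosets of Squarefree Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an arbitrary group and let $a_1G_1,\ldots,a_kG_k$ be left cosets of proper subgroups with squarefree indices $n_1,\ldots,n_k$. We prove that if these cosets partition $G$, or more generally cover all elements of $G$ equally often, then two of the indices coincide. Thus the Herzog–Schönheim conjecture and Sun's extension of it to uniform covers hold for squarefree indices, with no assumption on the group. In fact, if the indices are distinct and no element lies in more than $m$ of the cosets, then $\sum_{i=1}^k1/n_i\le(1-10^{-4})m$. The proof depends on the classification of finite simple groups.

*2020 Mathematics Subject Classification.* Primary 20D60; Secondary 05D05, 11B25, 20B15, 20D35.

## 1. Introduction

Consider a group $G$ and a finite system
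$$\mathcal A=\{a_iG_i\}_{i=1}^k\tag{1.1}$$
of left cosets whose subgroups have finite indices $n_i=[G:G_i]$. Its covering function is
$$w_{\mathcal A}(x)=|\{1\le i\le k: x\in a_iG_i\}|.\tag{1.2}$$
Following Sun [Su], we call $\mathcal A$ a *uniform cover* when $w_{\mathcal A}$ is constant, and a *nontrivial* one when in addition some $G_i$ is proper. Partitions of $G$ are the uniform covers with $w_{\mathcal A}=1$.

By a theorem of Davenport, Mirsky, Newman and Rado, a partition of $\mathbb Z$ into finitely many, and at least two, residue classes repeats a modulus. In 1974 Herzog and Schönheim [HS] asked for the same conclusion in every group.

**Herzog–Schönheim Conjecture.** *If (1.1) partitions $G$ and $k>1$, then $n_i=n_j$ for some $i\ne j$.*

Berger, Felzenbaum and Fraenkel proved this for finite nilpotent groups [BFF1] and for pyramidal groups [BFF2]. Sun [Su] extended the conjecture to nontrivial uniform covers and proved the extension when the $G_i$ are subnormal. His Corollary 4.1 treats groups of squarefree order, which are necessarily solvable.

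The original conjecture is also known for groups of order less than 1440 (Margolis and Schnabel [MaS]) and for simple and symmetric groups (Garonzi and Margolis [GM]). Recent preprints establish it for solvable groups (Menon [Me]) and for almost simple groups (Owens and Hart [OH]). Each of these results restricts either the group or the way the subgroups are embedded in it. Here we restrict only the arithmetic of the indices.

We fix some notation. The letter $p$ always denotes a prime. We write $(a,b)$ and $[a,b]$ for the greatest common divisor and the least common multiple, $\sigma(n)$ for the sum of the divisors of $n$, and $\Phi_n$ for the $n$th cyclotomic polynomial. A positive integer is *$y$-smooth* if none of its prime divisors exceeds $y$, and a finite group is $y$-smooth if its order is. We put
$$K(y)=\prod_{p\le y}\Big(1+\frac1p\Big).$$
On a finite group, $\mu$ is the uniform probability measure, $\mathbb E$ is the mean, and $\|f\|^2=\mathbb Ef^2$. The *index of a coset* is the index of its subgroup. By Lagrange's theorem, cosets $C,C'$ of indices $n,n'$ satisfy
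$$\mu(C\cap C')\le\frac1{[n,n']}.\tag{1.3}$$

Our main result is the quantitative Theorem 4.1. It has the following consequence.

**Theorem 1.1.** *Let (1.1) be a nontrivial uniform cover of an arbitrary group $G$. If $n_1,\ldots,n_k$ are squarefree, then $n_i=n_j>1$ for some $i\ne j$.*

The hypothesis bounds neither the primes involved nor the number and size of the nonabelian composition factors that act on the cosets. We do not settle the conjecture for unrestricted indices. We do show that in any counterexample the parts of non-squarefree index fill at least a fixed positive proportion of the group (Corollary 4.1).

The closest earlier arguments are those of Sun and Menon. Menon splits each index at the normal subgroup generated by the $p$-elements, where $p$ is the largest prime dividing the order, and applies Sun's lower bound for unions of cosets in the quotient. That bound is false for nonsolvable groups, as we shall see in Section 3. We use the same kind of splitting, but work upwards from the smallest prime and keep track of the part of the group left uncovered. There are three ranges.

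- For primes up to 11 we prove a substitute for Sun's bound that does not require solvability.
- The primes from 13 to $2\cdot10^4$ are treated in a single step, by an averaging argument of the kind used for intersecting families of sets.
- For larger primes we use second moments, in the spirit of the work of Hough [Ho] and of Balister, Bollobás, Morris, Sahasrabudhe and Tiba [BBMST] on covers of $\mathbb Z$.

Section 2 supplies the group theory, Section 3 contains two theorems on unions of cosets, and the three ranges are put together in Section 4.

## 2. Lemmas on Subgroups of Squarefree Index

For a finite simple group $T$, let $D(T)$ be the set of squarefree indices of maximal subgroups of $T$. In particular $D(C_p)=\{p\}$. For $y\ge11$ put
$$L(y)=\bigcup_T D(T)\times D(T),$$
where $T$ runs over the finite simple groups that are not $y$-smooth. Both entries of a pair in $L(y)$ exceed $y$, because $T$ embeds in $S_d$ for each $d\in D(T)$. We call positive integers $r,r'$ *$y$-linked* if $d\mid r$ and $d'\mid r'$ for some pair $(d,d')\in L(y)$.

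The first lemma is the part that we need of the classification of primitive groups of squarefree degree by Li and Seress [LS, Theorem 1 and its tables]. For $\mathrm{PSL}_2(q)$ see also Dickson's list [Hu, II.8.27].

**Lemma 2.1.** (i) *A primitive permutation group of squarefree degree $d>1$ is almost simple, or else $d$ is prime and the group lies in $\mathrm{AGL}_1(d)$.*

(ii) *Let $T$ be a nonabelian simple group that is not 11-smooth, and let $d\in D(T)$. Then one of the following holds.*

- (a) *$T=A_t$ with $t\ge13$, and $d=\binom tj$ with $1\le j<t/2$, or $t$ is even and $d=\frac12\binom t{t/2}$.*
- (b) *$T$ is $M_{23}$ or $M_{24}$ and $23\mid d$, or $T=J_1$ and $19\mid d$.*
- (c) *$T=\mathrm{PSL}_2(q)$ with $q\ge13$ prime, and $d$ is $q+1$, or $q(q\pm1)/2$, or the index of a maximal subgroup $A_4$, $S_4$ or $A_5$.*
- (d) *$T=\mathrm{PSL}_2(\ell^2)$ with $\ell\ge5$ prime, and $d$ is $\ell^2+1$ or $\ell(\ell^2+1)/2$.*
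- (e) *$T$ is another group of Lie type, and $d$ is the index of a maximal parabolic subgroup.*

Cosets of coprime indices always meet. In a group without small quotients, a weaker condition on the indices is enough.

**Lemma 2.2.** *Let $y\ge11$, and let $R$ be a finite group with no nontrivial $y$-smooth quotient. Let $H_1,\ldots,H_s$ be subgroups with squarefree indices $r_1,\ldots,r_s$. If there are no $i\ne j$ for which $r_i$ and $r_j$ are $y$-linked, then any cosets $b_1H_1,\ldots,b_sH_s$ have a common element.*

*In particular, if a proper subgroup of $R$ has squarefree index $r$, then $r$ is $y$-linked to itself.*

*Proof.* The last assertion follows from the first on taking two different cosets of one subgroup. We prove the first by induction on $|R|$, the case $R=1$ being trivial.

If $R$ has a nonabelian composition factor that is not $y$-smooth, let $T$ be such a factor. Otherwise let $T=C_p$, where $p$ is the largest prime dividing $|R|$. In the second case $p>y$, and so $T$ is again a composition factor of $R$.

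Let $\mathcal X$ be the set of subnormal subgroups $X$ of $R$ that have a unique maximal normal subgroup, with quotient isomorphic to $T$. A subnormal subgroup that is minimal subject to having $T$ as a quotient belongs to $\mathcal X$. Hence $N=\langle\mathcal X\rangle$ is a nontrivial normal subgroup of $R$.

We claim that if $N\not\le H_i$, then some member of $D(T)$ divides $r_i$. Choose $X\in\mathcal X$ with $X\not\le H_i$, and a maximal subgroup $M$ of $X$ containing $X\cap H_i$. Since $X$ is subnormal, $[X:X\cap H_i]$ divides $r_i$. Therefore $d=[X:M]$ divides $r_i$. The group $P$ induced by $X$ on the cosets of $M$ is primitive of squarefree degree $d$, and $T$ is its only simple quotient.

If $T$ is nonabelian, then $P$ is perfect. By Lemma 2.1(i) and the solvability of the outer automorphism groups of simple groups, $P\cong T$. Thus $d\in D(T)$.

Now let $T=C_p$. Suppose that $P$ is almost simple with socle $S$. Then $S$ is a composition factor of $R$, hence $y$-smooth, and so $p$ divides $|\mathrm{Out}(S)|$ but not $|S|$. As $p\ge13$, this forces $S$ to be of Lie type over a field of order $\ell^f$ with $p\mid f$. A primitive prime divisor of $\ell^p-1$, which exists by Zsigmondy's theorem, then divides $|S|$ and exceeds $p$. This is impossible. So $P\le\mathrm{AGL}_1(d)$ with $d$ prime. Now $p\mid d(d-1)$ and $d\le p$, whence $d=p$. This proves the claim.

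By the claim and the hypothesis, we may assume that $N\le H_i$ for all $i\ge2$. The indices $[R:H_iN]$ divide the $r_i$, so the induction hypothesis applies to $R/N$. It gives a coset $xN$ contained in every $b_iH_iN$. This coset meets $b_1H_1$ and lies inside $b_iH_i$ for $i\ge2$. ∎

The next lemma says that linked integers rarely have a small greatest common divisor. Define $c_g$ by the following table, and put $c_g=0$ for all other $g$.

| $g$ | 1 | 2 | 3 | 5 | 6 | 7 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|
| $c_g$ | 182 | 168 | 156 | 130 | 120 | 98 | 80 | 66 |

For the listed $g$, the number $c_g/g$ counts the ordered pairs of distinct $i,j\in\{1,\ldots,14\}$ with $g\mid i-j$.

**Lemma 2.3.** *We have*
$$\sum_{\substack{(d,d')\in L(11)\\ d<d'}}\frac{c_{\gcd(d,d')}}{\sigma(d)\sigma(d')}<0.13.\tag{2.1}$$

*Proof.* Call a pair $d<d'$ in $D(T)$ *exceptional* if $\gcd(d,d')\le11$. Only these pairs contribute. Cyclic groups and cases (b) and (d) of Lemma 2.1 give none.

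*Case* (e) gives none either. Groups of twisted rank one, $\mathrm{PSL}_3(q)$ and $G_2(q)$ have only one maximal parabolic index. For the other groups, the order formulae show that all maximal parabolic indices have the following common divisor.

| $T$ | common divisor |
|---|---|
| $\mathrm{PSL}_n(q)$, $n\ge4$ | $\Phi_n(q)$ |
| $\mathrm{PSU}_n(q)$, $n\ge4$ | $q^{n'}+1$, with $n'$ the largest odd integer $\le n$ |
| $\mathrm{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$, $\mathrm P\Omega^-_{2n}(q)$ | $q^n+1$ |
| $\mathrm P\Omega^+_{2n}(q)$ | $q^{n-1}+1$ |
| ${}^3D_4(q)$, ${}^2F_4(q)$, $F_4(q)$, $E_6(q)$ | $\Phi_{12}(q)$ |
| ${}^2E_6(q)$, $E_7(q)$ | $\Phi_{18}(q)$ |
| $E_8(q)$ | $\Phi_{30}(q)$ |

If $T$ is not 11-smooth, this divisor is at least 13 except for $\mathrm{PSL}_4(3)$, $\mathrm{PSL}_6(2)$, $\mathrm{PSL}_6(3)$ and $\mathrm{PSL}_{10}(2)$. For the first three, $D(T)$ is $\{130\}$, $\{651\}$ and $\emptyset$ respectively. For the last, every member of $D(T)$ is divisible by $11\cdot31$.

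*Case* (a) *with $13\le t\le25$.* Let $p$ be the largest prime not exceeding $t$. It divides all members of $D(A_t)$ other than the $\binom tj$ with $j\le t-p$. One of the latter is squarefree only when $t\in\{14,15,21,22\}$. These values of $t$ give the following pairs.

| $D(A_t)$ | exceptional pairs | contribution |
|---|---|---|
| 14, 91, 1001, 2002, 3003 | 14 with 91, 1001, 3003 | $<0.0403$ |
| 15, 105, 455, 1365, 3003, 5005 | 15 with 455, 3003, 5005 | $<0.0100$ |
| 21, 210, 1330, 293930 | 21 with 1330, 293930 | $<0.0011$ |
| 22, 231, 7315, 74613, 646646 | 22 with 231, 7315, 74613 | $<0.0050$ |

*Case* (a) *with $t\ge26$.* The greatest common divisor of $t$ and $\binom tj$ is at least $t/(t,j)$, and that of $\binom t2$ and $\binom t3$ is at least $\binom t2/3$. None of $27$, $\binom{30}3$, $\binom{33}3$ is squarefree. Hence $d'\ge\binom t4$ in every exceptional pair. Moreover
$$\sum_{d\in D(A_t)}\frac1d\le\frac1t+\frac2{t(t-1)}+\frac3{(t-1)(t-2)}\le\frac5{4t}\tag{2.2}$$
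and
$$\sum_{\substack{d'\in D(A_t)\\ d'\ge\binom t4}}\frac1{d'}\le\binom t4^{-1}+\binom t5^{-1}+\frac{t-5}2\binom t6^{-1}\le2\binom t4^{-1}.$$
Since $\sum_{t\ge26}\binom t4^{-1}=1/1725$, the total contribution is at most $182\cdot\frac5{52}\cdot\frac1{1725}<0.0102$.

*Case* (c). All indices other than $q+1$ are multiples of $q$. So an exceptional pair has $d=q+1$, and $q\equiv1\pmod4$ because $d$ is squarefree.

The choice $d'=q(q+1)/2$ is exceptional only for $q=13$. The index of $A_4$, $S_4$ or $A_5$ is divisible by every prime $p\ge7$ dividing $q+1$. It can therefore give an exceptional pair only if $q+1$ divides 210 or 330, that is, only if $q\in\{13,29,41,109\}$. For $q=109$ that index is divisible by 9.

Apart from $(14,91)$, which has been counted, the exceptional pairs with $q<61$ are thus
$$(14,78),\quad(30,203),\quad(30,406),\quad(42,1435).$$
They contribute less than $0.0417+0.0106+0.0033+0.0006=0.0562$.

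For $q\ge61$ only $d'=q(q-1)/2$ remains. Here $\gcd(d,d')=2$ and $\sigma(d)\sigma(d')\ge\frac98q^3$, so these pairs contribute at most
$$150\sum_{\substack{q\ge61\\ q\equiv1\ (\mathrm{mod}\ 4)}}\frac1{q^3}\le150\Big(\frac1{61^3}+\frac1{8\cdot61^2}\Big)<0.0058.$$

Altogether the sum is less than $0.0564+0.0102+0.0562+0.0058<0.13$. ∎

For squarefree $d$, define $\theta(d)$ multiplicatively by $\theta(2)=2/5$, $\theta(3)=1/2$ and $\theta(p)=1$ for $p\ge5$.

**Lemma 2.4.** *For $y\ge2\cdot10^4$ we have*
$$\sum_{(d,d')\in L(y)}\frac{\sqrt{\theta(d)\theta(d')}}{dd'}\le\frac{0.51}y.\tag{2.3}$$

*Proof.* Consider the function equal to $\theta(\gcd(d,6))$ when $4\nmid d$ and $9\nmid d$, and to 0 otherwise. It has period 36 and mean $7/15$. The terms with $d=d'$ therefore contribute at most
$$\frac7{15}\Big(\frac1y+\frac{36}{y^2}\Big)<\frac{0.468}y.$$
For the terms with $d\ne d'$ we use $\theta\le1$ and Lemma 2.1. Case (b) does not occur.

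In case (a) we have $t>y$, and by (2.2) the group $A_t$ contributes at most $2\cdot\frac5{4t}\cdot\frac6{t^2}=15/t^3$. In case (c) we have $q>y-1$, and the contribution is likewise at most $15/q^3$. In case (d) we have $\ell^2>y-1$, and the contribution is at most $4/\ell^5$. These three cases give less than $20/y^2\le0.001/y$ in all.

In case (e), let $T$ have untwisted rank $l$ and field parameter $q$. We use the following facts, which can be read from the order formulae.

- There are at most nine groups for each pair $(l,q)$.
- Each has at most $l$ maximal parabolic indices, and only one if $l\le2$.
- Every such index is at least $q^{2l-2}$, with the possible exception of the number of points of the projective space for $\mathrm{PSL}_{l+1}(q)$.
- Every prime divisor of $|T|$ divides $q$ or some $\Phi_e(q)$ with $\varphi(e)\le l$.

Since $\Phi_e(q)\le2q^{\varphi(e)}$ (see [TV]), the last fact gives $q^l>y/2\ge10^4$. Each such pair $(l,q)$ contributes at most $9l(l-1)/(yq^{2l-2})$. For $l=3$ we have $q\ge22$, and
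$$54\sum_{q\ge22}q^{-4}<0.002.$$
For $l\ge4$ we use $\sum_{q\ge2}q^{-s}\le3\cdot2^{-s}$ for $s\ge2$, and get
$$\frac9{10^4}\sum_{l\ge4}l(l-1)\sum_{q\ge2}q^{2-l}\le\frac{108}{10^4}\sum_{l\ge4}\frac{l(l-1)}{2^l}<0.03.$$
So case (e) contributes less than $0.032/y$, and (2.3) follows. ∎

## 3. On Unions of Cosets

Sun [Su, Theorem 3.1], extending results of Rogers and of [BFF2], proved that cosets of indices $n_1,\ldots,n_k$ in a finite solvable group cover a proportion at least equal to the density of $\bigcup_i n_i\mathbb Z$.

This fails in $A_5$, even for squarefree indices. Taken in pairs, the involutions $(12)(34)$, $(12)(35)$ and $(13)(24)$ generate subgroups of indices 6, 10 and 15. Their union has 15 elements, whereas $6\mathbb Z\cup10\mathbb Z\cup15\mathbb Z$ has density $16/60$.

We therefore use a smaller density. Let $Z$ be a random set of primes containing each $p$ independently with probability $1/(p+1)$. For squarefree $n$, write $n\mid Z$ if all prime divisors of $n$ lie in $Z$. This event has probability $1/\sigma(n)$. For a finite set $A$ of squarefree integers put
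$$\rho(A)=\mathbb P(n\mid Z\text{ for some }n\in A).$$
Let $P$ be a finite set of primes containing all prime divisors of members of $A$. Summing over the possible values of $Z\cap P$ gives
$$\rho(A)\prod_{p\in P}\Big(1+\frac1p\Big)=\sum_{n\in A^*}\frac1n\ge\sum_{n\in A}\frac1n,\tag{3.1}$$
where $A^*$ consists of the divisors of $\prod_{p\in P}p$ that are multiples of a member of $A$. This is the squarefree counterpart of [Su, Lemma 3.4].

**Theorem 3.1.** *Let $G$ be an 11-smooth finite group. If the cosets (1.1) have squarefree indices, not necessarily distinct, then*
$$\mu\Big(\bigcup_{i=1}^ka_iG_i\Big)\ge\rho(\{n_1,\ldots,n_k\}).\tag{3.2}$$

Two lemmas precede the proof. Call a finite group *good* if (3.2) holds for all its systems of cosets with squarefree indices.

**Lemma 3.1.** *Let $N$ be a normal subgroup of a finite group $G$ such that $G/N$ is good, and let the cosets (1.1) have squarefree indices. For $x\in G$ put*
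$$A_x=\{[N:N\cap G_i]: a_iG_i\cap xN\ne\emptyset\}.$$
*Then $\rho(\{n_1,\ldots,n_k\})\le\mathbb E_x\,\rho(A_x)$.*

*Proof.* Write $n_i=h_ir_i$, where $h_i=[G:G_iN]$ and $r_i=[N:N\cap G_i]$. These two factors are coprime. Let $Z'$ be an independent copy of $Z$. For fixed $Z'$, apply (3.2) in $G/N$ to the images of the cosets with $r_i\mid Z'$. Averaging over $Z'$, we obtain
$$\mathbb E_x\,\rho(A_x)\ge\mathbb P(h_i\mid Z\text{ and }r_i\mid Z'\text{ for some }i).$$

We now make $Z'$ agree with $Z$ at one prime $p$ after another, and check that the probability never increases. Fix the data at all other primes, and consider the $i$ whose requirements at those primes are met. Each of them requires $p\in Z$, or $p\in Z'$, or nothing, because $(h_i,r_i)=1$.

If there is no such $i$, or if one of them requires nothing, the conditional probability is unchanged. Otherwise it is at least $1/(p+1)$ before the change and exactly $1/(p+1)$ after it.

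Once all primes dividing $n_1\cdots n_k$ have been treated, the probability is $\rho(\{n_1,\ldots,n_k\})$. ∎

**Lemma 3.2.** *Let $c\in\{1,11\}$. Then (3.2) holds in any finite group if every $n_i$ is $c$ times a divisor of 210.*

*Proof.* We measure sets in units of $1/(210c)$. The size of each coset is then a divisor of 210, and by (1.3) cosets of sizes $h,h'$ meet in a set of size at most $(h,h')$. Let $S$ be the sum of all positive integers dividing at least one of the sizes. By (3.1), the right side of (3.2) equals $S/(576\,\sigma(c))$. It suffices to show that the union has size at least $\frac{210}{576}S=\frac{35}{96}S$.

Let $h$ be the largest size. If all the sizes divide $h$, then $S=\sigma(h)\le\frac{96}{35}h$, as required. Otherwise let $h'$ be the largest size that does not divide $h$. The union has size at least $U=h+h'-(h,h')$, while
$$S\le S'=\sum_{\substack{d\mid210\\ d\mid h\text{ or }d\le h'}}d.$$
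For each possible $h'$, the next table gives the value of $h$ that maximizes $S'/U$, and the maximum.

| $h'$ | 2 | 3 | 5 | 6 | 7 | 10 | 14 | 15 | 21 | 30 | 35 | 42 | 70 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $h$ | 105 | 70 | 42 | 14 | 30 | 15 | 21 | 21 | 35 | 35 | 42 | 70 | 105 |
| $S'/U$ | $\frac{194}{106}$ | $\frac{147}{72}$ | $\frac{101}{46}$ | $\frac{38}{18}$ | $\frac{79}{36}$ | $\frac{49}{20}$ | $\frac{69}{28}$ | $\frac{84}{33}$ | $\frac{119}{49}$ | $\frac{149}{60}$ | $\frac{191}{70}$ | $\frac{261}{98}$ | $\frac{366}{140}$ |

Every ratio is less than $192/70=96/35$. ∎

*Proof of Theorem 3.1.* Suppose that $N$ is normal in $G$ and that $N$ and $G/N$ are good. The union of the cosets has relative measure at least $\rho(A_x)$ in $xN$, so $G$ is good by Lemma 3.1. We may therefore assume that $G$ is simple. We may also assume that every $n_i$ exceeds 1.

If $11\nmid|G|$, apply Lemma 3.2 with $c=1$. Otherwise, by [Za], $G$ is one of
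$$C_{11},\ \mathrm{PSL}_2(11),\ M_{11},\ M_{12},\ M_{22},\ A_{11},\ A_{12},\ HS,\ McL,\ \mathrm{PSU}_5(2),\ \mathrm{PSU}_6(2).$$
None of these has a maximal subgroup whose index divides 210 (see [At]). Hence every $n_i$ is a multiple of 11, and Lemma 3.2 applies with $c=11$. ∎

Our second theorem bounds $\rho$ from above. It allows primes of any size.

**Theorem 3.2.** *Let $R$ be a finite group with no nontrivial 11-smooth quotient. Suppose that a system of cosets of proper subgroups with squarefree indices covers each element of $R$ at most $m$ times, where $m\ge0$ is an integer. Then the set $A$ of their indices satisfies*
$$\rho(A)\le\frac{1.13}{14}\,m.\tag{3.3}$$

*Proof.* We may assume that $m\ge1$. We construct dependent copies $Z_1,\ldots,Z_{14}$ of $Z$ from the following independent choices.

- Choose $z$ uniformly modulo 2310. For $p\le11$, put $p$ in $Z_j$ if $p\mid z+j$ and a coin attached to the pair $(p,j)$ succeeds. Each such coin succeeds with probability $p/(p+1)$.
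- For $p\ge13$, choose $\xi_p$ uniformly from $\{1,\ldots,p+1\}$, and put $p$ in $Z_j$ if $\xi_p=j$.

Each $Z_j$ has the distribution of $Z$.

Let $i\ne j$, and let $d,d'$ be squarefree with greatest common divisor $g$. The event that $d\mid Z_i$ and $d'\mid Z_j$ is impossible unless $g$ is 11-smooth and divides $i-j$. In that case $g\le11$, and the event has probability $g/(\sigma(d)\sigma(d'))$.

Call $\{i,j\}$ *bad* if this event occurs for some $(d,d')\in L(11)$. Here necessarily $d\ne d'$, since $d,d'\ge13$. By the definition of $c_g$ and Lemma 2.3, the expected number of bad pairs is less than $0.13$.

Let $J$ be the set of $j$ such that $r\mid Z_j$ for some $r\in A$. For each $j\in J$, choose a coset of the system whose index is such an $r$. Delete from $J$ one member of each bad pair. No two of the remaining $j$ have 11-linked indices. By the last assertion of Lemma 2.2 they correspond to different members of the system, and by the first assertion these members have a common element. So at most $m$ values of $j$ remain. Taking expectations,
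$$14\rho(A)=\mathbb E|J|\le m+0.13\le1.13\,m.\qquad∎$$

## 4. On Uniform Covers

**Theorem 4.1.** *Let $G$ be any group, and suppose that the indices of the cosets (1.1) are distinct squarefree integers greater than 1. If $m$ is a positive integer with $w_{\mathcal A}(x)\le m$ for all $x\in G$, then*
$$\sum_{i=1}^k\frac1{n_i}\le(1-10^{-4})\,m.\tag{4.1}$$

On dividing by the core of $\bigcap_iG_i$ we may assume that $G$ is finite. We keep this assumption, and the hypotheses of the theorem, until the end of its proof.

For $y\ge1$, let $R_y$ be the smallest normal subgroup of $G$ with $y$-smooth quotient. The subgroups $R_y$ decrease as $y$ grows, and $R_y$ has no nontrivial $y$-smooth quotient. Put
$$f_y(x)=m-|\{i:R_y\le G_i,\ x\in a_iG_i\}|,\qquad u_y=\mathbb Ef_y.$$
The function $f_y$ takes nonnegative integer values and is constant on the cosets of $R_y$. The cosets $a_iG_i$ with $R_y\not\le G_i$ cover each element of $xR_y$ at most $f_y(x)$ times. In particular, if one of them meets $xR_y$, then $f_y(x)\ge1$.

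We have $u_1=m$, and $u_y=m-\sum_i1/n_i$ for all large $y$. For $y<y'$ let
$$I(y,y')=\{i:R_{y'}\le G_i,\ R_y\not\le G_i\}.$$
The $n_i$ with $i\in I(y,y')$ are $y'$-smooth, and
$$u_y-u_{y'}=\sum_{i\in I(y,y')}\frac1{n_i}.\tag{4.2}$$

We need an estimate for $K(y)$. Rosser and Schoenfeld [RS, Theorem 8] proved that
$$\prod_{p\le y}\frac p{p-1}<e^\gamma\log y\,\Big(1+\frac1{2\log^2y}\Big)\qquad(y\ge286).$$
Since $\prod_{p\le y}(1-p^{-2})\le\frac6{\pi^2}(1+1/\lfloor y\rfloor)$, it follows that
$$K(y)\le1.089\log y\qquad\text{for }y\ge y_0:=2\cdot10^4.\tag{4.3}$$

**Lemma 4.1.** *We have $u_{11}\ge0.022\,m$ and $u_{y_0}\ge0.129\,u_{11}$.*

*Proof.* Let $y\le11$ and $y<y'$. The group $G/R_y$ is good by Theorem 3.1. Apply Lemma 3.1, with $N=R_y$, to the cosets numbered by $I(y,y')$. As their indices are distinct, (3.1) and (4.2) yield
$$u_y-u_{y'}\le K(y')\,\mathbb E_x\,\rho(A_x).\tag{4.4}$$

First take $y'=p\le11$ and $y=p-1$. The group $R_y$ has no proper subgroup of index less than $p$, since it has no nontrivial $y$-smooth quotient. Hence $A_x$ consists of $p$-smooth squarefree integers $r\ge p$, and it is empty when $f_y(x)=0$. Let $\beta_p$ be the sum of the reciprocals of all $p$-smooth squarefree integers $r\ge p$. By (3.1) we have $K(p)\rho(A_x)\le\beta_pf_y(x)$, and so $u_p\ge(1-\beta_p)u_{p-1}$. The values are
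$$\beta_2=\beta_3=\frac12,\qquad\beta_5=\frac{17}{30},\qquad\beta_7=\frac{19}{35},\qquad\beta_{11}=\frac{423}{770}.$$
Since $u_y$ changes only at primes,
$$u_{11}\ge\frac14\cdot\frac{13}{30}\cdot\frac{16}{35}\cdot\frac{347}{770}\,m>0.022\,m.$$

Next take $y=11$ and $y'=y_0$. Theorem 3.2, applied to the traces of the cosets on $xR_{11}$, gives $\rho(A_x)\le\frac{1.13}{14}f_{11}(x)$. By (4.3) we have $K(y_0)<10.79$. Thus (4.4) gives $u_{11}-u_{y_0}\le0.871\,u_{11}$. ∎

**Lemma 4.2.** *If $y_0\le y<y'$, then*
$$(u_y-u_{y'})^2\le0.516\,\frac{\log^3y'}y\,u_y\,u_{11}.\tag{4.5}$$

*Proof.* Write $I=I(y,y')$. For $i\in I$ put
$$X_i=a_iG_iR_y,\qquad h_i=[G:G_iR_y],\qquad r_i=[R_y:R_y\cap G_i],$$
so that $n_i=h_ir_i$. Define
$$\alpha=\sum_{i\in I}\frac{1_{X_i}}{r_i},\qquad\alpha_d=\sum_{i\in I,\ d\mid r_i}\frac{1_{X_i}}{r_i}.$$
By (4.2), $\mathbb E\alpha=u_y-u_{y'}$.

Fix $x\in G$. Form a graph on the $i\in I$ with $x\in X_i$, in which $i\sim j$ means that $r_i$ and $r_j$ are $y$-linked. By Lemma 2.2 we have $i\sim i$ for every vertex, and every set of pairwise nonadjacent vertices has at most $f_y(x)$ members. The Motzkin–Straus inequality [MoS] states that for a graph with these two properties
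$$\Big(\sum_it_i\Big)^2\le f_y(x)\sum_{i\sim j}t_it_j$$
whenever all $t_i\ge0$, the last sum being over ordered pairs. Taking $t_i=1/r_i$ gives
$$\alpha(x)^2\le f_y(x)\sum_{(d,d')\in L(y)}\alpha_d(x)\alpha_{d'}(x).$$
Two applications of the Cauchy–Schwarz inequality now show that
$$(u_y-u_{y'})^2\le u_y\sum_{(d,d')\in L(y)}\|\alpha_d\|\,\|\alpha_{d'}\|.\tag{4.6}$$

It remains to estimate $\|\alpha_d\|$ for squarefree $d$. Let $i,j$ run over the members of $I$ with $d\mid r_i$ and $d\mid r_j$. By (1.3),
$$\|\alpha_d\|^2\le\sum_{i,j}\frac1{[h_i,h_j]\,r_ir_j}\le\frac1{d^2}\sum_{i,j}\frac1{[n_i/d,\,n_j/d]}.$$
Let $s_i=(n_i/d,\,2310)$, and let $B$ be the set of the $s_i$. The integers $n_i/d$ are distinct, squarefree and $y'$-smooth. Therefore
$$\|\alpha_d\|^2\le\frac1{d^2}\sum_{s,s'\in B}\frac1{[s,s']}\prod_{13\le p\le y'}\Big(1+\frac3p\Big).\tag{4.7}$$

The index $[G:G_iR_{11}]$ is 11-smooth and divides $h_i$, so it divides $s_i$. Also $f_{11}\ge1$ on $a_iG_iR_{11}$, because $R_{11}\not\le G_i$. Theorem 3.1, applied in $G/R_{11}$, thus gives
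$$\rho(B)\le\mu\Big(\bigcup_ia_iG_iR_{11}\Big)\le u_{11}.$$

Let $P$ be the set of primes $p\le11$ not dividing $d$. Every member of $B$ divides $\prod_{p\in P}p$. The matrix with entries $\sqrt{ss'}/[s,s']$, indexed by the divisors of this product, is the tensor product of the matrices
$$\begin{pmatrix}1&p^{-1/2}\\p^{-1/2}&1\end{pmatrix}\qquad(p\in P).$$
Its norm is therefore $\prod_{p\in P}(1+p^{-1/2})$. Evaluate its quadratic form at the vector with entries $s^{-1/2}1_B(s)$ and use (3.1). This gives
$$\sum_{s,s'\in B}\frac1{[s,s']}\le\prod_{p\in P}\Big(1+\frac1{\sqrt p}\Big)\sum_{s\in B}\frac1s\le u_{11}\prod_{p\in P}\Big(1+\frac1{\sqrt p}\Big)\Big(1+\frac1p\Big).$$
The factor $(1+p^{-1/2})(1+p^{-1})$ exceeds $5/2$ for $p=2$ and exceeds 2 for $p=3$. Also $\prod_{p\le11}(1+p^{-1/2})<6.99$. Hence the last product over $P$ is at most $6.99\,K(11)\,\theta(d)$.

Insert this in (4.7), and use $1+3/p\le(1+1/p)^3$, $K(11)>2.992$ and (4.3). We get
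$$\|\alpha_d\|^2\le\frac{6.99\,K(y')^3}{K(11)^2}\cdot\frac{\theta(d)}{d^2}\,u_{11}\le1.01\,\frac{\theta(d)}{d^2}\,u_{11}\log^3y'.$$
Together with (4.6) and Lemma 2.4, this proves (4.5). ∎

*Proof of Theorem 4.1.* For $j\ge0$ put
$$y_j=2\cdot10^{4+j},\qquad v_j=\frac{u_{y_j}}{u_{11}},\qquad E_j=0.516\,\frac{\log^3y_{j+1}}{y_j}.$$
Lemmas 4.1 and 4.2 say that
$$v_0\ge0.129\qquad\text{and}\qquad0\le v_j-v_{j+1}\le\sqrt{v_jE_j}.\tag{4.8}$$
We have $E_0<0.047$, $E_1<0.008$, and $E_{j+1}\le0.16\,E_j$ for $j\ge1$.

The function $v-\sqrt{0.047\,v}$ is increasing for $v\ge0.129$. Hence
$$v_1\ge0.129-\sqrt{0.047\cdot0.129}>0.226^2.$$
From (4.8) we also get $\sqrt{v_j}-\sqrt{v_{j+1}}\le\sqrt{E_j}$. So for every $j\ge1$,
$$\sqrt{v_j}\ge0.226-\frac{\sqrt{0.008}}{1-0.4}>0.076.$$
Taking $j$ large and using Lemma 4.1 once more, we conclude that
$$m-\sum_{i=1}^k\frac1{n_i}=v_ju_{11}\ge0.076^2\cdot0.022\,m>10^{-4}m.\qquad∎$$

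*Proof of Theorem 1.1.* Discard the cosets of index 1. The remaining cosets cover every element exactly $m$ times for some $m\ge1$. Averaging over the quotient of $G$ by the core of $\bigcap_iG_i$ shows that their indices satisfy $\sum_i1/n_i=m$. By Theorem 4.1, these indices cannot be distinct. ∎

Theorem 4.1 does not require the cosets to cover the group. It therefore says something about partitions with arbitrary indices.

**Corollary 4.1.** *If (1.1) is a counterexample to the Herzog–Schönheim conjecture, then the sum of $1/n_i$ over the non-squarefree indices is at least $10^{-4}$.*

*Proof.* Apply Theorem 4.1 with $m=1$ to the parts of squarefree index, and use $\sum_{i=1}^k1/n_i=1$. ∎

*Remark* 4.1. Theorem 4.1 is false without the squarefree hypothesis. The residue classes $2^{i-1}+2^i\mathbb Z$ for $1\le i\le k$ are pairwise disjoint and have total density $1-2^{-k}$. On the other hand, we have made no attempt to optimize the constant $10^{-4}$, which leads to the following question.

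**Question 4.1.** *What is the supremum of $\sum_i1/n_i$ over all systems of pairwise disjoint cosets with distinct squarefree indices greater than 1? Is it the same for arbitrary groups as for $\mathbb Z$?*
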